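\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\uaut}{\underline{aut}}
\DeclareMathOperator{\uend}{\underline{end}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coend}{coend}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ot}{\otimes}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\du}[1]{{}^{\ast}#1}

\title[Straightening in the Manin Hopf algebra]{A short proof that the Manin Hopf algebra of a Koszul Artin-Schelter regular algebra is quasi-hereditary}
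\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raedschelders and Van den Bergh proved that the universal Hopf algebra $\uaut(A)$ coacting on a Koszul Artin-Schelter regular algebra $A$ is a quasi-hereditary coalgebra, and they determined its standard and costandard comodules. We prove their theorem by linear algebra, over any field. The main step is a straightening rule for matrix coefficients, defined on the bases given by Backelin's criterion for Koszulity. The proof needs no auxiliary monoidal category and no Schur-Weyl duality, and it yields a basis of $\uaut(A)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
We work over an arbitrary field $k$.

Among the Hopf algebras coacting on a quadratic algebra $A$ there is a universal one, Manin's $\uaut(A)$ \cite{manin}. For a polynomial ring in $d$ variables it is a very large non-commutative cover of $\mathcal{O}(\GL_d)$. Raedschelders and Van den Bergh \cite{RV} discovered that, whenever $A$ is Koszul and Artin-Schelter regular, its comodules form a highest weight category, just as the representations of $\GL_d$ do.

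Their proof develops the structure theory of a rigid monoidal category $\Uscr$ given by generators and relations, and transports it to $\uaut(A)$ by Tannaka-Krein duality. Here we argue directly with matrix coefficients. The only imported results, beyond elementary facts on finite dimensional algebras and coalgebras, are two classical properties of $A$ itself, recalled in \S\ref{sec:koszul}.

\subsection{Main results}
Throughout, $A=TV/(R)$ is Koszul and Artin-Schelter regular of global dimension $d\ge1$. Omitting tensor signs between spaces, put
\[
R_0=k,\qquad R_1=V,\qquad R_a=\bigcap_{i+j+2=a}V^iRV^j\quad(a\ge2).
\]
These are $\uaut(A)$-comodules, and $R_d$ is one-dimensional, hence invertible. Let $\Lambda=\langle r_1,\dots,r_{d-1},r_d^{\pm1}\rangle$ be the monoid freely generated by $r_1,\dots,r_{d-1}$ and an invertible element $r_d$, and put $r_0=1$. Substituting $R_a$ for $r_a$ turns a word $\lambda\in\Lambda$ into a tensor product of comodules $M(\lambda)$. We give $\Lambda$ the partial order generated by
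\begin{equation}\label{eq:order}
\begin{aligned}
u\,r_{a+b}\,v&<u\,r_ar_b\,v&&(a+b\le d),\\
u\,r_{a+b-d}\,v&<u\,r_ar_d^{-1}r_b\,v&&(a+b\ge d),
\end{aligned}
\end{equation}
for $u,v\in\Lambda$ and $0<a,b<d$. Define
\begin{equation}\label{eq:intrinsic}
\nabla(\lambda)=M(\lambda)\Big/\sum_f\im f,\qquad \Delta(\lambda)=\bigcap_g\ker g,
\end{equation}
where $f:M(\mu)\to M(\lambda)$ and $g:M(\lambda)\to M(\mu)$ run through all comodule maps with $\mu<\lambda$. Let $L(\lambda)$ be the image of $\Delta(\lambda)$ in $\nabla(\lambda)$. The following is the main theorem of \cite{RV} (Theorem 1.2.1 and Corollary 6.3.2 there).

\begin{theorem}[Theorems \ref{th:recover} and \ref{th:main}]\label{th:intro}
As a coalgebra, $\uaut(A)$ is quasi-hereditary for the poset $(\Lambda,\le)$. Its simple, standard and costandard comodules are the $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$.
\end{theorem}

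We also obtain the explicit form of $\Delta(\lambda)$ and $\nabla(\lambda)$, and the version for a saturated subset of $\Lambda$ \cite[Theorems 6.3.1, 6.3.4]{RV}.

\begin{remark}
Of the second family in \eqref{eq:order}, only the case $a+b=d$ is listed in \cite[\S1.2]{RV}. However, the order is also taken there to be preserved by the duality $\lambda\mapsto\du\lambda$ of \S\ref{sec:elementary} below. This duality exchanges the two families, so \eqref{eq:order} is the intended order. The whole second family is needed. Without it, for $A=k[x,y,z]$ the word $r_2r_3^{-1}r_2$ would be minimal, although the $9$-dimensional comodule $M(r_2r_3^{-1}r_2)$ maps onto $V$.
\end{remark}

\subsection{Straightening matrix coefficients}
Each inequality in \eqref{eq:order} comes with an \emph{elementary map}: an injection $\phi$ into $M(\lambda)$, or a surjection $\theta$ out of $M(\lambda)$, where $\lambda$ is the larger word. As a vector space, $\uaut(A)$ is spanned by the coefficients $[x,\xi]$, for $x\in M(\lambda)$ and $\xi\in M(\lambda)^*$, subject only to bilinearity and
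\[
[\phi y,\xi]=[y,\xi\phi],\qquad [x,\eta\theta]=[\theta x,\eta].
\]
Read from left to right, these rules lower $\lambda$. Whether the first applies depends only on $x$, and whether the second applies depends only on $\xi$. So we may choose a basis of $M(\lambda)$ adapted to the maps $\phi$ and, \emph{independently}, a basis of $M(\lambda)^*$ adapted to the maps $\theta$. It then suffices to compare two rules on one pair of basis vectors. This is Proposition \ref{prop:straighten}, which identifies the layers of a filtration of $\uaut(A)$. The vanishing of $R_{d+1}$ provides an idempotent of rank one in the dual of each layer, and the theorem is read off from these idempotents.

\subsection{Relation with other work}
To our knowledge \cite{RV}, surveyed in \cite{RVsurvey}, contains the only earlier proof for general $A$. From it we take the words, the maps $\phi$ and $\theta$ with their identities, and the relations for $\uaut(A)$. We also keep its plan of adding one word at a time, with distributivity as the source of exactness. In particular Theorem \ref{th:recover} and Propositions \ref{prop:nonzero} and \ref{prop:straighten} are counterparts of Theorem 5.1, Proposition 6.1.7 and Theorem 6.2.3 of \cite{RV}. None of the results of that paper is assumed.

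The following parts of the original argument are no longer needed.
\begin{itemize}
\item The category $\Uscr$, with its confluence checks, fiber products and unique factorisation, and the exact extension of $M$ to a module category \cite[\S\S3--4]{RV}. We only compare two linear maps at a time (Lemma \ref{lem:squares}).
\item The formal adjunction of duals \cite[\S5]{RV}. The antipode is obtained by inverting matrices.
\item The exact sequences for tensor products of costandard comodules \cite[\S2.6, \S6.1]{RV}. Their role is taken by Lemma \ref{lem:socle}.
\item The gluing of endomorphisms and the separate proofs of simplicity, projectivity and heredity \cite[\S6.2]{RV}. Straightening replaces the gluing, and the rank one idempotent gives the rest.
\item Schur-Weyl duality \cite[\S7.1]{RV}, which is used there to reach \eqref{eq:intrinsic}.
\end{itemize}
The further results of \cite{RV} on tensor products and derived categories are not treated here.

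For $A=k[x,y]$ a second proof is given in \cite{RVgl2}. It uses torus weights and a monomial basis found with Bergman's diamond lemma \cite{bergman}. Our straightening is also a diamond argument, but with distributive bases in place of monomials, in the spirit of the Poincar\'e-Birkhoff-Witt theorem for Koszul algebras \cite[Ch.~5]{PP}. The comodules of the bialgebra $\uend(A)$ were described in \cite{KV}. Presenting a coalgebra by coefficients is the usual coend construction (see \cite[\S2.2]{RVsurvey}), and inverting a quantum matrix by a Frobenius pairing goes back to \cite{manin}. The idempotent argument is familiar from cellular and standardly based algebras \cite{GL,DR}.

\section{Preliminaries}

\subsection{Notation and conventions}
Comodules are left comodules. Apart from the coalgebras themselves, they are finite dimensional. If $C$ is a finite dimensional coalgebra, we multiply in $C^*$ in the order that identifies $C$-comodules with left $C^*$-modules.

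Let $N$ be a comodule with coaction $\rho$. Its \emph{coefficients} are the elements $[x,\xi]=(1\ot\xi)\rho(x)$, for $x\in N$ and $\xi\in N^*$. Its \emph{matrix} $Z$ in a basis $(e_i)$ is given by $\rho(e_i)=\sum_jZ_{ij}\ot e_j$. A linear map $f:N\to N'$ with $f(e_i)=\sum_jF_{ij}e'_j$ is colinear if and only if $[fx,\xi]=[x,\xi f]$ for all $x\in N$ and $\xi\in N'^*$. In terms of matrices this reads $FZ'=ZF$.

\subsection{Koszul Artin-Schelter regular algebras}\label{sec:koszul}
By definition we have, for $a,b,c\ge1$,
\begin{equation}\label{eq:intersect}
R_{a+b}=R_aR_b\cap V^{a-1}RV^{b-1},\qquad R_{a+b+c}=R_{a+b}R_c\cap R_aR_{b+c}.
\end{equation}
Let $\Lscr_n$ be the lattice of subspaces of $V^n$ generated by $0$, $V^n$ and the $V^iRV^j$ with $i+j+2=n$. The hypotheses on $A$ enter only through the next two results.

\begin{theorem}[Backelin; see {\cite[Ch.~2, Theorem 4.1 and Ch.~1, Proposition 7.1]{PP}}]\label{th:backelin}
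The lattice $\Lscr_n$ is distributive, and $V^n$ has a basis such that every member of $\Lscr_n$ is spanned by a subset of it.
\end{theorem}

\begin{theorem}[{\cite[Proposition 5.10]{smith}}]\label{th:smith}
The Koszul dual $\bigoplus_aR_a^*$ is Frobenius with top degree $d$. That is, $R_a=0$ for $a>d$, the space $R_d$ is spanned by one element $w\ne0$, and $w$ is a non-degenerate tensor in $R_aR_{d-a}$ for $0\le a\le d$.
\end{theorem}

We fix $w$ from now on.

\begin{lemma}\label{lem:socle}
Let $n\ge1$, $Y\in\Lscr_n$, $x\in V^n\setminus Y$ and $1\le b\le d$. Then
\[
x\ot R_b\not\subset YV^b+V^{n-1}RV^{b-1},\qquad
R_b\ot x\not\subset V^bY+V^{b-1}RV^{n-1}.
\]
\end{lemma}
\begin{proof}
Suppose that the first inclusion holds. Since $w\in R_bV^{d-b}$, the tensor $x\ot w$ then lies in
\[
(YV^d+V^{n-1}RV^{d-1})\cap V^nR_d=YR_d+V^{n-1}R_{d+1}=YR_d,
\]
where we used distributivity of $\Lscr_{n+d}$. So $x\in Y$, a contradiction. For the second claim, reverse the tensor factors in this argument.
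\end{proof}

\subsection{The universal coacting Hopf algebra}
By a coaction of a bialgebra $K$ on $A$ we mean a $K$-comodule algebra structure preserving the grading. This is the same as a comodule structure on $V$ for which $R\subset VV$ is a subcomodule. The bialgebra $\uend(A)$ is initial among bialgebras coacting on $A$, and $\uaut(A)$ is its Hopf envelope \cite{manin}. Thus $\uaut(A)$ is characterised as the initial Hopf algebra coacting on $A$.

\subsection{Quasi-hereditary coalgebras}
Let $C$ be a coalgebra whose simple comodules $L(\lambda)$ are indexed by a poset. A subset $\pi$ of the poset is \emph{saturated} if it is closed under passing to smaller elements. A comodule \emph{belongs to} $\pi$ if the labels of all its composition factors lie in $\pi$. We write $C(\pi)$ for the sum of the subcomodules of $C$ belonging to $\pi$.

Suppose that $C$ is finite dimensional, and let $I(\lambda)$ be the injective hull of $L(\lambda)$. The \emph{costandard} comodule with label $\lambda$ is the largest $N$ with $L(\lambda)\subset N\subset I(\lambda)$ such that $N/L(\lambda)$ belongs to $\{\mu\mid\mu<\lambda\}$. The \emph{standard} comodule is defined dually, as a quotient of the projective cover.

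\begin{definition}[\cite{donkin}]
A finite dimensional $C$ is \emph{quasi-hereditary} if each $I(\lambda)$ has a filtration by costandard comodules in which the label $\lambda$ occurs once and all other labels are $>\lambda$. An arbitrary $C$ is \emph{quasi-hereditary} if the sets $\{\mu\mid\mu\le\lambda\}$ are finite and $C(\pi)$ is finite dimensional and quasi-hereditary for each finite saturated $\pi$. Its standard and costandard comodules are those of the $C(\pi)$.
\end{definition}

\section{Constructing the elementary maps}

\subsection{The maps $\phi$ and $\theta$}
For $a,b\ge0$ with $a+b\le d$ let $\phi_{a,b}:R_{a+b}\to R_aR_b$ be the inclusion. For $x\in R_{a+b}$, $\alpha\in R_a^*$ and $\beta\in R_b^*$ we have the contractions
\[
\alpha\cdot x=(\alpha\ot1)(x)\in R_b,\qquad x\cdot\beta=(1\ot\beta)(x)\in R_a.
\]
Left and right contractions commute. By Theorem \ref{th:smith}, both $\alpha\mapsto\alpha\cdot w$ and $\beta\mapsto w\cdot\beta$ are bijections $R_{d-a}^*\to R_a$. For $a,b\le d\le a+b$ we may therefore define
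\[
\theta_{a,b}:R_aR_b\to R_{a+b-d},\qquad(\alpha\cdot w)\ot(w\cdot\beta)\mapsto\alpha\cdot w\cdot\beta.
\]
Equivalently,
\begin{equation}\label{eq:theta}
\theta_{a,b}\big((\alpha\cdot w)\ot y\big)=\alpha\cdot y,\qquad
\theta_{a,b}\big(x\ot(w\cdot\beta)\big)=x\cdot\beta.
\end{equation}
We identify the vector space $R_d$ with $k$ by means of $w$. Then $\phi_{a,0}$, $\phi_{0,a}$, $\theta_{a,d}$ and $\theta_{d,a}$ are identity maps.

\begin{lemma}\label{lem:frobenius}
For $0\le a,b,c\le d$ one has
\begin{align}
(1\ot\theta_{b,c})(\phi_{a,b}\ot1)&=\phi_{a,b+c-d}\,\theta_{a+b,c}&&(a+b\le d\le b+c),\label{eq:frob1}\\
(\theta_{a,b}\ot1)(1\ot\phi_{b,c})&=\phi_{a+b-d,c}\,\theta_{a,b+c}&&(b+c\le d\le a+b).\label{eq:frob2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:theta}, both sides of \eqref{eq:frob1} send $x\ot(w\cdot\beta)$ to $x\cdot\beta$, and both sides of \eqref{eq:frob2} send $(\alpha\cdot w)\ot y$ to $\alpha\cdot y$.
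\end{proof}

A special case of \eqref{eq:frob2} is
\begin{equation}\label{eq:reduce}
\theta_{a,b}=(\theta_{a,d-a}\ot1)(1\ot\phi_{d-a,a+b-d}).
\end{equation}

\subsection{Words and elementary maps}\label{sec:elementary}
Each $\lambda\in\Lambda$ has a unique expression
\[
\lambda=r_d^{n_0}r_{a_1}r_d^{n_1}\cdots r_{a_l}r_d^{n_l},\qquad 0<a_i<d,\quad n_i\in\mathbb{Z}.
\]
We call the $r_{a_i}$ its \emph{letters}, and a pair of consecutive letters a \emph{gap}. As a vector space, $M(\lambda)=R_{a_1}\cdots R_{a_l}$. The \emph{elementary maps} are the following $\phi$-maps and $\theta$-maps, one for each inequality in \eqref{eq:order}:
\begin{align*}
1\ot\phi_{a,b}\ot1&:M(u\,r_{a+b}\,v)\to M(u\,r_ar_b\,v),\\
1\ot\theta_{a,b}\ot1&:M(u\,r_ar_d^{-1}r_b\,v)\to M(u\,r_{a+b-d}\,v).
\end{align*}
The two words are part of the data. An elementary map sits at a gap of the larger word, and each gap carries at most one such map. The smaller word has fewer letters. Hence \eqref{eq:order} does generate a partial order, and the sets $\{\mu\mid\mu\le\lambda\}$ are finite.

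Put $n=\sum a_i$. By \eqref{eq:intersect}, $M(\lambda)$ and the images of the $\phi$-maps into $M(\lambda)$ are members of $\Lscr_n$. Using Theorem \ref{th:backelin} we fix a basis $B(\lambda)$ of $M(\lambda)$ such that \emph{each of these images is spanned by a subset of $B(\lambda)$}.

Let $\lambda\mapsto\du\lambda$ be the anti-automorphism of $\Lambda$ with $\du{r_a}=r_d^{-1}r_{d-a}$. We identify $R_a^*$ with $R_{d-a}$ by letting $y\in R_{d-a}$ take the value $\alpha(y)$ on $\alpha\cdot w\in R_a$. Reversing the order of the factors, we obtain an identification of vector spaces
\[
M(\lambda)^*=R_{d-a_l}\cdots R_{d-a_1}=M(\du\lambda).
\]
So $B(\du\lambda)$ is a basis of $M(\lambda)^*$. It need not be dual to $B(\lambda)$.

\begin{lemma}\label{lem:dual}
The transposes of the $\theta$-maps $M(\lambda)\to M(\mu)$ are exactly the $\phi$-maps $M(\du\mu)\to M(\du\lambda)$.
\end{lemma}
\begin{proof}
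The anti-automorphism sends $r_ar_d^{-1}r_b$ to $r_d^{-1}r_{d-b}r_{d-a}$ and $r_{a+b-d}$ to $r_d^{-1}r_{2d-a-b}$. So it suffices to show that $\theta_{a,b}$ has transpose $\phi_{d-b,d-a}$. This is the identity
\[
\theta_{a,b}\big((\alpha\cdot w)\ot(\alpha'\cdot w)\big)=\alpha\cdot(\alpha'\cdot w)=\big((\alpha'\ot\alpha)\phi_{d-b,d-a}\big)\cdot w.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:squares}
\begin{enumerate}
\item Let $\phi_i:M(\mu_i)\to M(\lambda)$, $i=1,2$, be distinct $\phi$-maps with $\im\phi_1\cap\im\phi_2\ne0$. There are $\phi$-maps $\phi'_i:M(\nu)\to M(\mu_i)$ such that $\phi_1\phi'_1=\phi_2\phi'_2$, and this composite has image $\im\phi_1\cap\im\phi_2$.
\item Let $\phi:M(\mu_1)\to M(\lambda)$ be a $\phi$-map and $\theta:M(\lambda)\to M(\mu_2)$ a $\theta$-map. Then $\theta\phi=\phi'\theta'$, where $\theta':M(\mu_1)\to M(\nu)$ is a $\theta$-map or an identity, and $\phi':M(\nu)\to M(\mu_2)$ is a $\phi$-map or an identity.
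\end{enumerate}
\end{lemma}
\begin{proof}
In both parts the two maps sit at different gaps of $\lambda$. If these gaps share no letter, the maps act on disjoint tensor factors, and we obtain $\nu$ by making both replacements. Otherwise the gaps involve three consecutive letters $r_a,r_b,r_c$.

In (1) we then have $\lambda=u\,r_ar_br_c\,v$. By \eqref{eq:intersect} the intersection is $M(u)R_{a+b+c}M(v)$. It is non-zero, so $a+b+c\le d$, and we take $\nu=u\,r_{a+b+c}\,v$ with the two inclusions.

In (2) we have $\lambda=u\,r_ar_br_d^{-1}r_c\,v$ or $\lambda=u\,r_ar_d^{-1}r_br_c\,v$. We take $\nu=u\,r_{a+b+c-d}\,v$ and apply \eqref{eq:frob1} or \eqref{eq:frob2}. Identity maps occur when $a+b=d$ or $b+c=d$, and then $\nu$ equals the corresponding $\mu_i$.
\end{proof}

\section{Recovering $\uaut(A)$}

\subsection{The coalgebras $H_\pi$}
For a saturated subset $\pi\subset\Lambda$ consider the direct sum of matrix coalgebras
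\[
T_\pi=\bigoplus_{\lambda\in\pi}M(\lambda)\ot M(\lambda)^*.
\]
Each $M(\lambda)$ with $\lambda\in\pi$ is a $T_\pi$-comodule with coefficients $x\ot\xi$. Let $Z_\lambda$ be its matrix in some basis. The entries of the $Z_\lambda$ form a basis of $T_\pi$. Let $J_\pi$ be the linear span of the elements
\begin{equation}\label{eq:relations}
fx\ot\xi-x\ot\xi f,
\end{equation}
for all elementary maps $f:M(\lambda)\to M(\mu)$ with $\lambda,\mu\in\pi$, and all $x\in M(\lambda)$, $\xi\in M(\mu)^*$. Equivalently, $J_\pi$ is spanned by the entries of the matrices $D=FZ_\mu-Z_\lambda F$. The element $D_{ij}$ has counit $0$ and coproduct $\sum_pD_{ip}\ot(Z_\mu)_{pj}+\sum_q(Z_\lambda)_{iq}\ot D_{qj}$. Hence
\[
H_\pi=T_\pi/J_\pi
\]
is a coalgebra, over which the elementary maps between words in $\pi$ are colinear. The class of $x\ot\xi$ in $H_\pi$ is the coefficient $[x,\xi]$.

For $\pi=\Lambda$ we drop the subscript. The identifications $M(\lambda)M(\mu)=M(\lambda\mu)$ make $T$ a bialgebra. Elementary maps stay elementary when tensored with an identity, so $J$ is an ideal. Thus $H$ is a bialgebra, and $M(\lambda)M(\mu)=M(\lambda\mu)$ as $H$-comodules.

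\subsection{The universal property}

\begin{theorem}\label{th:recover}
The bialgebra $H$ is a Hopf algebra, and $H\cong\uaut(A)$ compatibly with the coactions on the $M(\lambda)$.
\end{theorem}
\begin{proof}
Suppose that $R_1,\dots,R_d$ are comodules over some bialgebra, and that the grouplike element $\delta$ by which it coacts on $R_d$ is invertible. For $0<a<d$ write $w=\sum_ie'_i\ot e_i$, with bases $(e'_i)$ of $R_{d-a}$ and $(e_i)$ of $R_a$. Let $Z'$ and $Z$ be the matrices in these bases. Since $\theta_{a,d-a}(e_i\ot e'_j)$ is $1$ for $i=j$ and $0$ otherwise, we find
\begin{equation}\label{eq:inverse}
\begin{aligned}
\phi_{d-a,a}:R_d\to R_{d-a}R_a\text{ is colinear}&\iff(\delta^{-1}Z'^{\,t})Z=1,\\
\theta_{a,d-a}:R_aR_d^{-1}R_{d-a}\to k\text{ is colinear}&\iff Z(\delta^{-1}Z'^{\,t})=1.
\end{aligned}
\end{equation}

Over $H$ both conditions hold, so the matrices of the $R_a$ and of $R_d^{-1}$ are invertible. In product bases $Z_{\lambda\mu}=(Z_\lambda\ot1)(1\ot Z_\mu)$, so every $Z_\lambda$ is invertible over $H$. Define a linear map $S:T\to H$ entrywise by $S(Z_\lambda)=Z_\lambda^{-1}$. The equation $FZ_\mu=Z_\lambda F$ over $H$ implies $FZ_\mu^{-1}=Z_\lambda^{-1}F$, so $S(J)=0$. The induced map $H\to H$ satisfies the antipode axioms on the entries of the $Z_\lambda$, which span $H$. Thus $H$ is a Hopf algebra. The inclusions $R_a\subset V^a$ for $2\le a\le d$ are composites of $\phi$-maps, hence colinear. In particular $H$ coacts on $A$ (if $d=1$ then $R=0$).

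Now let $K$ be any Hopf algebra coacting on $A$. The $R_a\subset V^a$ are subcomodules and $\delta$ is invertible, so all $M(\lambda)$ are $K$-comodules. Taking coefficients gives a bialgebra map $T\to K$. The $\phi$-maps are $K$-colinear, so $\delta^{-1}Z'^{\,t}$ is a left inverse of $Z$. As $K$ has an antipode, $Z$ is invertible, and this left inverse is also a right inverse. By \eqref{eq:inverse} and \eqref{eq:reduce}, all $\theta$-maps are $K$-colinear. Hence $T\to K$ factors through $H$.

Finally, a bialgebra map $H\to K$ compatible with the coactions on $V$ is compatible with those on $R_a\subset V^a$ and on $R_d^{-1}$, hence with those on every $M(\lambda)$. So it is unique.
\end{proof}

\section{$\uaut(A)$ is quasi-hereditary}

\subsection{Standard and costandard comodules}
Let $U(\lambda)\subset M(\lambda)$ be the sum of the images of the $\phi$-maps into $M(\lambda)$. From now on we use the definitions
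\begin{equation}\label{eq:explicit}
\nabla(\lambda)=M(\lambda)/U(\lambda),\qquad
\Delta(\lambda)=\bigcap_\theta\ker\theta,\qquad
L(\lambda)=\im\big(\Delta(\lambda)\to\nabla(\lambda)\big),
\end{equation}
where $\theta$ runs through the $\theta$-maps out of $M(\lambda)$. These are $H_\pi$-comodules for every saturated $\pi$ containing $\lambda$. Their agreement with \eqref{eq:intrinsic} is part of Theorem \ref{th:main}. Note that $\nabla(\lambda)^*=U(\lambda)^\perp$, and that $\Delta(\lambda)=U(\du\lambda)^\perp$ by Lemma \ref{lem:dual}.

\begin{proposition}\label{prop:nonzero}
$L(\lambda)\ne0$ for all $\lambda\in\Lambda$.
\end{proposition}
\begin{proof}
The claim has the two equivalent forms
\[
\Delta(\lambda)\not\subset U(\lambda),\qquad\nabla(\lambda)^*\not\subset U(\du\lambda).
\]
We use induction on the number of letters. If $\lambda$ has no gaps then $L(\lambda)=M(\lambda)\ne0$. Otherwise write $\lambda=\mu\,r_b\,r_d^m$, where $r_b$ is the last letter. Then $M(\lambda)=M(\mu)R_b$ and $M(\du\lambda)=R_{d-b}M(\du\mu)$.

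Suppose that the last gap of $\lambda$ carries no $\theta$-map. Choose $x\in\Delta(\mu)\setminus U(\mu)$. Then $x\ot R_b\subset\Delta(\lambda)$. If $M(\mu)\subset V^n$, we have $U(\mu)\in\Lscr_n$ and
\[
U(\lambda)\subset U(\mu)V^b+V^{n-1}RV^{b-1}.
\]
So $x\ot R_b\not\subset U(\lambda)$ by Lemma \ref{lem:socle}.

In the remaining case the last gap carries no $\phi$-map. Choose $\xi\in\nabla(\mu)^*\setminus U(\du\mu)$. Then $R_{d-b}\ot\xi\subset\nabla(\lambda)^*$. The second half of Lemma \ref{lem:socle}, with $Y=U(\du\mu)$, shows in the same way that $R_{d-b}\ot\xi\not\subset U(\du\lambda)$.
\end{proof}

\subsection{The straightening map}

\begin{proposition}\label{prop:straighten}
Let $\pi\subset\Lambda$ be finite and saturated, let $\lambda$ be maximal in $\pi$, and put $\sigma=\pi\setminus\{\lambda\}$. Then the natural map $H_\sigma\to H_\pi$ is injective.
\end{proposition}
\begin{proof}
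We construct a linear left inverse. Extend the quotient map $T_\sigma\to H_\sigma$ to a linear map $p:T_\pi\to H_\sigma$ by putting, for $x\in B(\lambda)$ and $\xi\in B(\du\lambda)$,
\[
p(x\ot\xi)=
\begin{cases}
[y,\xi\phi]&\text{if $x=\phi y$ for a $\phi$-map $\phi$ into $M(\lambda)$},\\
{}[\theta x,\eta]&\text{if $\xi=\eta\theta$ for a $\theta$-map $\theta$ out of $M(\lambda)$},\\
0&\text{if neither case occurs}.
\end{cases}
\]
Here $\phi$ determines $y$ and $\theta$ determines $\eta$, since $\phi$ and the transpose of $\theta$ are injective. We check that any two applicable rules give the same value. The words $\mu_i$ and $\nu$ in Lemma \ref{lem:squares} are smaller than $\lambda$, so the following computations take place in $H_\sigma$.
\begin{enumerate}
\item Let $x=\phi_1y_1=\phi_2y_2$ with $\phi_1\ne\phi_2$. By Lemma \ref{lem:squares}(1) there is a $z$ with $y_i=\phi'_iz$. Then $[y_i,\xi\phi_i]=[z,\xi\phi_i\phi'_i]$, which is independent of $i$.
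\item Let $\xi=\eta_1\theta_1=\eta_2\theta_2$ with $\theta_1\ne\theta_2$. Apply Lemma \ref{lem:squares}(1) to $\du\lambda$ and transpose by Lemma \ref{lem:dual}. This gives $\theta$-maps $\theta'_i$ and a functional $\zeta$ with $\theta'_1\theta_1=\theta'_2\theta_2$ and $\eta_i=\zeta\theta'_i$. Then $[\theta_ix,\eta_i]=[\theta'_i\theta_ix,\zeta]$, which is independent of $i$.
\item Let $x=\phi y$ and $\xi=\eta\theta$. By Lemma \ref{lem:squares}(2),
\[
[y,\xi\phi]=[y,\eta\phi'\theta']=[\theta'y,\eta\phi']=[\phi'\theta'y,\eta]=[\theta x,\eta].
\]
\end{enumerate}
So $p$ is well defined.

Since $\lambda$ is maximal, $J_\pi$ is spanned by $J_\sigma$ and the relations \eqref{eq:relations} for the $\phi$-maps into $M(\lambda)$ and the $\theta$-maps out of $M(\lambda)$. By construction $p$ kills $\phi y\ot\xi-y\ot\xi\phi$ when $\phi y\in B(\lambda)$ and $\xi\in B(\du\lambda)$. As $\im\phi$ is spanned by a subset of $B(\lambda)$, it does so for all $y$ and $\xi$. The same holds for $\theta$, because the image of its transpose is spanned by a subset of $B(\du\lambda)$. Hence $p(J_\pi)=0$, and $p$ induces the desired left inverse.
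\end{proof}

An inclusion of finite saturated sets is a succession of steps $\sigma\subset\pi$ as above. Moreover, for any saturated $\Pi$, the coalgebra $H_\Pi$ is the direct limit of the $H_\pi$ with $\pi\subset\Pi$ finite and saturated. So $H_\Pi$ is a subcoalgebra of $H$, and it is the directed union of these finite dimensional $H_\pi$.

\subsection{Statement and proof of the main theorem}

\begin{theorem}\label{th:main}
Let $\Pi\subset\Lambda$ be saturated.
\begin{enumerate}
\item $H_\Pi=H(\Pi)$.
\item $H_\Pi$ is quasi-hereditary for $(\Pi,\le)$. Its simple, standard and costandard comodules are those of \eqref{eq:explicit} with $\lambda\in\Pi$.
\item The definitions \eqref{eq:intrinsic} and \eqref{eq:explicit} agree.
\end{enumerate}
\end{theorem}

By Theorem \ref{th:recover}, the case $\Pi=\Lambda$ is Theorem \ref{th:intro}.

\begin{proof}
For finite saturated $\pi$ put $E_\pi=H_\pi^*$. A functional on $T_\pi$ has the form $x\ot\xi\mapsto\xi(h_\mu x)$ for a unique family of endomorphisms $h_\mu\in\End_k(M(\mu))$, $\mu\in\pi$. It kills $J_\pi$ exactly when the family commutes with the elementary maps. So $E_\pi$ is the algebra of such families, acting on $M(\mu)$ through $h_\mu$.

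\emph{Step 1: one layer.} Let $\pi,\lambda,\sigma$ be as in Proposition \ref{prop:straighten} and put $E=E_\pi$. By that proposition, restriction $E\to E_\sigma$ is surjective. Its kernel $\mathfrak{a}$ consists of the families concentrated at $\lambda$ with $h_\lambda U(\lambda)=0$ and $\im h_\lambda\subset\Delta(\lambda)$. So as a bimodule
\begin{equation}\label{eq:layer}
\mathfrak{a}=\Hom_k(\nabla(\lambda),\Delta(\lambda))=\Delta(\lambda)\ot\nabla(\lambda)^*.
\end{equation}
By Proposition \ref{prop:nonzero} there are $x\in\Delta(\lambda)$ and $\xi\in\nabla(\lambda)^*$ with $\xi(x)=1$. Then $e=x\ot\xi\in\mathfrak{a}$ is an idempotent, and composing rank one maps gives
\[
Ee=\Delta(\lambda)\ot\xi,\qquad eE=x\ot\nabla(\lambda)^*,\qquad eEe=ke,\qquad EeE=\mathfrak{a}.
\]
In particular $e$ is primitive, so exactly one simple $E$-module $L$ has $eL\ne0$. The other simple modules are those of $E/EeE=E_\sigma$. The projective cover of $L$ is $Ee\cong\Delta(\lambda)$, and its injective hull is $(eE)^*\cong\nabla(\lambda)$. Since $\dim eEe=1$, we have $\End_E(L)=k$, and $L$ occurs exactly once in each of these two modules. The non-zero module $L(\lambda)$ is a quotient of the first and a submodule of the second. So it has top $L$ and socle $L$, and contains $L$ only once. Therefore $L(\lambda)\cong L$.

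By induction on $|\pi|$, the $L(\mu)$ with $\mu\in\pi$ are the simple $H_\pi$-comodules, without repetition. Passing to the union, the same holds for $H_\Pi$.

\emph{Step 2: truncation.} We claim that an $H$-comodule $N$ belonging to $\Pi$ is an $H_\Pi$-comodule. Choose a minimal finite saturated $\pi$ such that $N$ is an $H_\pi$-comodule. Let $\lambda$ be maximal in $\pi$, with $e$ as in Step 1. If $eN=0$ then $\mathfrak{a}N=0$, contradicting the minimality of $\pi$. So $L(\lambda)$ occurs in $N$, and $\lambda\in\Pi$. This holds for every maximal $\lambda$, so $\pi\subset\Pi$ and the claim follows.

A subcomodule of $H$ lies in the span of its own coefficients, as one sees by applying the counit. So the claim gives $H(\Pi)\subset H_\Pi$. The reverse inclusion follows from the list of simple $H_\Pi$-comodules. This proves (1).

\emph{Step 3: standard and costandard comodules.} Let $\pi$ be finite and saturated, let $\lambda\in\pi$ be arbitrary, and put $\tau=\{\mu\mid\mu\le\lambda\}$. By Step 2, the $E_\pi$-modules belonging to $\tau$ are the $E_\tau$-modules. Let $I(\lambda)$ be the injective hull of $L(\lambda)$ over $E_\pi$. Its largest submodule belonging to $\tau$ is then the injective hull over $E_\tau$, which is $\nabla(\lambda)$ by Step 1. As $L(\lambda)$ occurs only once in it, $\nabla(\lambda)$ is the costandard module. Dually, $\Delta(\lambda)$ is the standard module.

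\emph{Step 4: the filtration.} Remove maximal elements from $\pi$ one at a time. By \eqref{eq:layer} this filters the bimodule $E_\pi$ with layers $\Delta(\mu)\ot\nabla(\mu)^*$, one for each $\mu\in\pi$. Write $I(\lambda)=(\varepsilon E_\pi)^*$ with $\varepsilon$ a primitive idempotent. Then $I(\lambda)$ is filtered with layers $(\varepsilon\Delta(\mu))^*\ot\nabla(\mu)$. So $\nabla(\mu)$ occurs
\[
\dim\varepsilon\Delta(\mu)=[\Delta(\mu):L(\lambda)]
\]
times. By Step 3 this number is $1$ for $\mu=\lambda$, and it is $0$ unless $\mu\ge\lambda$. Hence $H_\pi$ is quasi-hereditary. For $\pi\subset\Pi$ we have $H_\Pi(\pi)=H_\pi$ by (1), and (2) follows.

\emph{Step 5: arbitrary comodule maps.} Let $\mu<\lambda$. The comodule $M(\mu)$ belongs to $\{\nu\mid\nu\le\mu\}$, so $L(\lambda)$ does not occur in it. But $L(\lambda)$ is the socle of $\nabla(\lambda)$ and the top of $\Delta(\lambda)$. Hence there are no non-zero comodule maps $M(\mu)\to\nabla(\lambda)$ or $\Delta(\lambda)\to M(\mu)$. In other words, every $f$ in \eqref{eq:intrinsic} lands in $U(\lambda)$, and every $g$ kills $\Delta(\lambda)$. The elementary maps used in \eqref{eq:explicit} are among these $f$ and $g$, which proves (3).
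\end{proof}

\begin{corollary}
The coefficients $[x,\xi]$ with $\lambda\in\Lambda$, $x\in B(\lambda)\setminus U(\lambda)$ and $\xi\in B(\du\lambda)\setminus U(\du\lambda)$ form a basis of $\uaut(A)$.
\end{corollary}
\begin{proof}
In the setting of Proposition \ref{prop:straighten}, those with the given $\lambda$ span $H_\pi/H_\sigma$. Their number is $\dim\nabla(\lambda)\cdot\dim\Delta(\lambda)$, which equals $\dim H_\pi/H_\sigma$ by \eqref{eq:layer}.
\end{proof}

\begin{remark}
In \cite[Theorem 6.3.1]{RV} the result for a saturated set $\Pi$ is stated for $\coend_{\Uscr_\Pi}(M)$, where $\Uscr_\Pi\subset\Uscr$ is the full subcategory with objects $\Pi$. This coalgebra is $H_\Pi$. Indeed, the functor $M$ of \cite{RV} sends the generating arrows of $\Uscr$ to our elementary maps, since the identities of Lemma \ref{lem:frobenius} hold in $\Uscr$ and determine the $\theta_{a,b}$ from the $\phi_{a,b}$. The coend is the quotient of $T_\Pi$ by the relations \eqref{eq:relations} for all maps $f$ coming from $\Uscr_\Pi$. These maps are $H$-colinear, and they include the elementary maps between words in $\Pi$. So the injection $H_\Pi\to H$ factors through a surjection $H_\Pi\to\coend_{\Uscr_\Pi}(M)$, which must be an isomorphism.
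\end{remark}

\end{document}
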